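\documentclass[10pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Emax}{E_{\max}}
\newcommand{\Esym}{E_{\rm sym}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\begin{center}
{\LARGE Entanglement sharing among many qudits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.2in}

\noindent
{\bf Abstract.} In 2001 Dennison and Wootters asked how much entanglement of formation every pair among $n$ particles of dimension $d$ can possess at the same time. We determine the order of magnitude of the answer. It is $d/n$, up to a factor $n^{o(1)}$, whenever $d\le n$ and $d$ tends to infinity, however slowly. For permutation invariant states we show that the answer is only $(d/n)^2$, up to a logarithm. Thus, although the problem treats all pairs alike, its optimizers must break the permutation symmetry. We prove that breaking the symmetry gains a power of $n$ already for qutrits. We also find the sharp asymptotics $(\log d)/n$ of the corresponding problem for distillable entanglement when $\log d\gg\sqrt{\log n}$.

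The upper bounds for the entanglement of formation rest on a monogamy inequality for the geometric measure of entanglement which holds in all dimensions. The nearly optimal states are built from the Ruzsa--Szemer\'edi graphs of extremal combinatorics.

\section{Introduction}

{\bf The entanglement sharing problem.}
A quantum particle which is strongly entangled with one partner cannot be strongly entangled with many others. A basic way to quantify this is to ask how much entanglement a many-body state can give to all of its pairs at once.

Let $\rho$ be a state, pure or mixed, on $(\C^d)^{\otimes n}$, and let $\rho_{ij}$ be its two-body marginals. The {\it entanglement of formation} \cite{BDSW96} of a bipartite state $\sigma$ is
\begin{equation}\label{EF}
E_F(\sigma):=\inf\Bigl\{\sum_a p_a\,S(\psi_a)\;\Big|\;\sigma=\sum_a p_a\proj{\psi_a}\Bigr\}.
\end{equation}
Here the $p_a$ are probabilities, the $\psi_a$ are unit vectors, and $S(\psi)$ is the von Neumann entropy of either one-body marginal of $\psi$. All logarithms are to base $2$. Dennison and Wootters \cite{DW01} posed the problem of determining
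\begin{equation}\label{Emax}
\Emax(n,d):=\max_{\rho}\ \min_{1\le i<j\le n}E_F(\rho_{ij}).
\end{equation}
We write $\Esym(n,d)$ for the same maximum taken over permutation invariant states. Equivalently, by averaging over permutations, $\Esym(n,d)$ is the largest value of $E_F(\sigma)$ among {\it $n$-representable} pair states $\sigma$, that is, those for which some $\rho$ has $\rho_{ij}=\sigma$ for all $i\ne j$. Both quantities are nonincreasing in $n$ and nondecreasing in $d$.
\\[2mm]
{\bf Previous results.}
Three particles are fairly well understood. For three qubits the optimizer is the W state \cite{DVC00}. Dennison and Wootters found good states for several small $d$, and their examples suggested that $\Emax(3,d)/\log d$ grows with $d$. Random states show that this ratio tends to $1$ \cite{HLW06}.

For large $n$, the basic examples are symmetric. The $n$-qubit W state has pairwise concurrence $2/n$, which corresponds to an entanglement of formation of order $n^{-2}\log n$. Koashi, Bu\v zek and Imoto \cite{KBI00} proved that it attains $\Esym(n,2)$. Whether it remains optimal without symmetry is a question raised by D\"ur \cite{Du01}. At the other end, the totally antisymmetric state shows that $\Emax(n,n)\ge1$ \cite{DW01}. Related extremal problems for Werner, isotropic and Brauer states on the complete graph are solved in \cite{ACG26}.

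Upper bounds without symmetry come from monogamy inequalities. For qubits, the Coffman--Kundu--Wootters inequality \cite{CKW00,OV06} gives $\Emax(n,2)=O(n^{-1}\log n)$. That inequality does not extend to higher dimensions, and $E_F$ itself obeys no nontrivial dimension-free monogamy relation \cite{LDH16}. To our knowledge, the power of $n$ which governs $\Emax(n,d)$ was not known in any regime where $d$ is polynomially smaller than $n$.
\\[2mm]
{\bf Main results.}
We show that the problem is governed by the single parameter $d/n$. Symmetric states achieve its square (Theorem \ref{thm:sym}), while general states come close to its first power (Theorem \ref{thm:main}). In particular, for every $\varepsilon>0$ there is a {\it fixed} dimension in which all pairs among $n$ particles can have entanglement of order $n^{-1-\varepsilon}$. This exceeds the value for the W state by almost a factor $n$. A polynomial gain occurs in every dimension $d\ge3$ (Theorem \ref{thm:qutrit}).
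\\[2mm]
{\bf Connection with Ruzsa--Szemer\'edi graphs.}
It is easy to make the {\it average} of $E_F(\rho_{ij})$ of order $d/n$: split the particles into blocks of size $d$ and antisymmetrize each block. Most pairs are then not entangled at all. One would like to repair this by choosing the blocks at random. But a given pair rarely lies in a common block, and on the other occasions it is in the maximally mixed state. This noise destroys most or all of the entanglement.

The remedy is to attach a label to each particle, in such a way that any two particles can recognize from their labels that they are partners. Labels use up local dimension, so there must be very few of them. What is needed is a partition of the complete graph into few graphs, each made of large induced matchings. Graphs of this kind are named after Ruzsa and Szemer\'edi \cite{RS78}. Very dense ones were constructed by Alon, Moitra and Sudakov \cite{AMS13}, using the geometry of high-dimensional spheres as in Behrend \cite{Be46}.
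\\[2mm]
{\bf Precise statement of main results.}
Our first result gives matching exponents for the problem (\ref{Emax}).

\begin{theorem}[Entanglement sharing without symmetry]\label{thm:main}
For all integers $3\le d\le n$,
\begin{equation}\label{main}
2^{-24-9\sqrt{\log(n/d)}}\,\Bigl(\frac dn\Bigr)^{1+\frac{20}{\log d}}\ \le\ \Emax(n,d)\ \le\ 3\,\frac dn\,\log n .
\end{equation}
\end{theorem}

The numerical constants have not been optimized. The second result treats the symmetric problem.

\begin{theorem}[Entanglement sharing with symmetry]\label{thm:sym}
For all integers $3\le d\le n$,
\begin{equation}\label{sym}
\frac{(d-1)(d-2)}{n(n-1)}\ \le\ \Esym(n,d)\ \le\ 6\,\frac{d^2}{(n-1)^2}\,\log n .
\end{equation}
\end{theorem}

For $d\ge n$, the antisymmetric state shows that both quantities lie between $1$ and $\log d$. Together with the two theorems this gives:

\begin{corollary}[Sharing exponents]\label{cor}
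Let $\gamma\ge0$, and let $d=d(n)\to\infty$ satisfy $d=n^{\gamma+o(1)}$. Then, with $\kappa=\max\{1-\gamma,0\}$,
$$
\Emax(n,d)=n^{-\kappa+o(1)},\qquad \Esym(n,d)=n^{-2\kappa+o(1)} .
$$
\end{corollary}

To prove the upper bounds, we use convex duality to turn the pair marginals into a Hamiltonian with pair interactions. We then test its ground state against the closest product vector. The latter device is the argmax rounding of Jeronimo, Wu and Xu \cite{JWX26}, who used it to prove de Finetti theorems in trace norm for symmetric states. We apply it also to states without symmetry, and to a quantity for which the error is quadratic in the two-particle amplitudes.

For small $d$ the lower bound in (\ref{main}) does not improve on symmetric states. A different construction does.

\begin{theorem}[Symmetry breaking for qutrits]\label{thm:qutrit}
There is a constant $c>0$ such that
$$\Emax(n,3)\ge c\,n^{-2+1/40}\quad\mbox{for all }n\ge2.$$
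Consequently, for every fixed $d\ge3$ the ratio $\Emax(n,d)/\Esym(n,d)$ grows at least like a power of $n$.
\end{theorem}

Finally, let $D_{\max}(n,d)$ be defined as in (\ref{Emax}), with $E_F$ replaced by the distillable entanglement $E_D$ and the maximum by a supremum. Recall that $E_D(\rho_{ij})$ is the rate at which $i$ and $j$ can extract singlets by local operations and classical communication, without help from the other parties.

\begin{theorem}[Sharing of distillable entanglement]\label{thm:dist}
If $n\to\infty$ and $\log d/\sqrt{\log n}\to\infty$, then
$$
D_{\max}(n,d)=(1+o(1))\,\frac{\log d}{n}.
$$
\end{theorem}

Here the upper bound is a known consequence of the monogamy of squashed entanglement \cite{CW04,KW04}. The new point is that all pairs can attain it simultaneously.
\\[2mm]
{\bf Plan of paper.}
Section \ref{sec:upper} proves the upper bounds in Theorems \ref{thm:main} and \ref{thm:sym}. Section \ref{sec:lower} proves the lower bounds in these theorems, and Theorem \ref{thm:dist}. Qutrits are treated in Section \ref{sec:qutrit}. Some elementary lower bounds on $E_F$ are verified in the Appendix.

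\section{Upper bounds on shared entanglement}\label{sec:upper}

We work with the geometric measure of entanglement \cite{WG03}. For a bipartite vector $\psi$, not necessarily normalized, and a bipartite state $\sigma$, put
\begin{equation}\label{G}
g(\psi):=\min_{x,y}\|\psi-x\otimes y\|^2,\qquad
G(\sigma):=\inf\Bigl\{\sum_a g(\psi_a)\;\Big|\;\sigma=\sum_a\proj{\psi_a}\Bigr\}.
\end{equation}
The function $g$ is homogeneous of degree two, and $G$ is convex. If $\|\psi\|=1$, then $1-g(\psi)$ is the largest eigenvalue of the one-body marginal of $\psi$. All Hilbert spaces are finite-dimensional, and inner products are linear in the second argument.

Subsection \ref{sub:red} bounds $E_F$ in terms of $G$, and $G$ in terms of the expectation of a bounded pair interaction. Subsection \ref{sub:mono} estimates the resulting ground state energies.

\subsection{Reduction to a ground state problem with pair interactions}\label{sub:red}

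For an integer $D\ge2$ let $f_D(t):=t\log(eD/t)$, with $f_D(0)=0$. This function is concave and increasing on $[0,D]$.

\begin{lemma}\label{lem:entropy}
Every state $\sigma$ on $\C^D\otimes\C^D$ satisfies $E_F(\sigma)\le f_D(G(\sigma))$.
\end{lemma}

\begin{proof}
Let $\psi$ be a unit vector and $t=g(\psi)$. Its marginal has one eigenvalue $1-t$, and the other $D-1$ eigenvalues sum to $t$. Hence
$$S(\psi)\le-(1-t)\log(1-t)+t\log(D/t)\le f_D(t).$$
Now apply Jensen's inequality to a decomposition of $\sigma$ and take the infimum.
\end{proof}

The function $G$ is not Lipschitz, so its supporting hyperplanes need not be bounded. At the cost of a factor two they can be replaced by bounded ones.

\begin{lemma}\label{lem:witness}
For every bipartite state $\sigma$ there is a Hermitian operator $h$ such that
\begin{equation}\label{witness}
\tr(h\sigma)\le-\tfrac12G(\sigma),\qquad h\le 2I,\qquad \langle\psi,h\psi\rangle\ge-g(\psi)\ \mbox{ for all }\psi.
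\end{equation}
Any such $h$ satisfies, for every product vector $v$ and every vector $\Psi$,
\begin{equation}\label{local}
\operatorname{Re}\,\langle v,h(v+\Psi)\rangle\ge-\tfrac32\|\Psi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We first show that for any two states $\sigma$ and $\tau$,
\begin{equation}\label{stable}
G(\sigma)\le2G(\tau)+2\|\sigma-\tau\|_1 .
\end{equation}
Let $\tau=\sum_a\proj{\varphi_a}$. Put $u_a=\tau^{-1/2}\varphi_a$, with the inverse taken on the support of $\tau$, and append to the $u_a$ an orthonormal basis of $\ker\tau$, with corresponding $\varphi_a=0$. Then $\sum_a\proj{u_a}=I$ and $\varphi_a=\sqrt\tau\,u_a$. The vectors $\psi_a=\sqrt\sigma\,u_a$ form a decomposition of $\sigma$, and the Powers--St\o rmer inequality \cite{PS70} gives
$$
\sum_a\|\psi_a-\varphi_a\|^2=\|\sqrt\sigma-\sqrt\tau\|_2^2\le\|\sigma-\tau\|_1 .
$$
Since $g$ is a squared distance, $g(\psi_a)\le2g(\varphi_a)+2\|\psi_a-\varphi_a\|^2$. This proves (\ref{stable}).

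For Hermitian $X$ define
$$\Gamma(X):=\inf_\tau\,\bigl(G(\tau)+\|X-\tau\|_1\bigr),$$
where $\tau$ runs over states. The function $\Gamma$ is nonnegative, convex, and $1$-Lipschitz in the trace norm. On states, $\frac12G\le\Gamma\le G$ by (\ref{stable}). Let $W$ be a subgradient of $\Gamma$ at $\sigma$. Then $\|W\|\le1$, and we set
$$h:=\bigl(\tr(W\sigma)-\Gamma(\sigma)\bigr)I-W.$$
Clearly $h\le2I$ and $\tr(h\sigma)=-\Gamma(\sigma)$. For any state $\tau$, the subgradient inequality gives $\tr(h\tau)\ge-\Gamma(\tau)\ge-G(\tau)$. Taking $\tau$ pure and using homogeneity, we obtain (\ref{witness}).

Finally, since $g(v)=0$ and $g(v+\Psi)\le\|\Psi\|^2$,
$$
2\operatorname{Re}\,\langle v,h(v+\Psi)\rangle
=\langle v+\Psi,h(v+\Psi)\rangle+\langle v,hv\rangle-\langle\Psi,h\Psi\rangle\ge-3\|\Psi\|^2 .\qedhere
$$
\end{proof}

\subsection{Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:sym}}\label{sub:mono}

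\begin{proposition}[Monogamy of the geometric measure]\label{prop:star}
Let $\rho$ be a state of $n$ particles. If the first particle has dimension $d$, then, whatever the dimensions of the others,
\begin{equation}\label{star}
\sum_{j=2}^nG(\rho_{1j})\le3(d-1).
\end{equation}
\end{proposition}

\begin{proof}
Let $h_j$ be the operator associated with $\rho_{1j}$ by Lemma \ref{lem:witness}, acting on particles $1$ and $j$. The lowest eigenvalue $E_0$ of $H=\sum_{j\ge2}h_j$ satisfies
\begin{equation}\label{E0up}
E_0\le\tr(H\rho)\le-\frac12\sum_{j=2}^nG(\rho_{1j}).
\end{equation}
Let $\Theta$ be a corresponding eigenvector. Choose unit vectors $a_1,\dots,a_n$ such that $\Omega=a_1\otimes\cdots\otimes a_n$ maximizes $|\langle\Omega,\Theta\rangle|$, and rescale $\Theta$ so that $\langle\Omega,\Theta\rangle=1$. For vectors $u_i\perp a_i$ and $t\in\C$ consider the polynomial
$$
P(t):=\Bigl\langle\bigotimes_{i=1}^n(a_i+\bar t\,u_i),\,\Theta\Bigr\rangle=1+c_1t+c_2t^2+\cdots .
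$$
By maximality, $|P(t)|^2\le\prod_i(1+|t|^2\|u_i\|^2)$. Letting $t\to0$ with arbitrary phase, we find
\begin{equation}\label{second}
c_1=0,\qquad 2|c_2|\le\sum_{i=1}^n\|u_i\|^2 .
\end{equation}
The first identity holds for all choices of the $u_i$. Therefore the partial inner product of $\Theta$ with $\bigotimes_{k\ne i,j}a_k$ has the form
$$a_i\otimes a_j+\Psi_{ij},\qquad\Psi_{ij}\in a_i^\perp\otimes a_j^\perp,$$
and $c_2=\sum_{i<j}\langle u_i\otimes u_j,\Psi_{ij}\rangle$. Apply (\ref{second}) with $u_1$ and with $-u_1$, and subtract the two values of $c_2$. This gives
$$
2\,\Bigl|\sum_{j=2}^n\langle u_1\otimes u_j,\Psi_{1j}\rangle\Bigr|\le\|u_1\|^2+\sum_{j=2}^n\|u_j\|^2 .
$$
In other words, the matrix obtained by placing the coefficient matrices of $\Psi_{12},\dots,\Psi_{1n}$ side by side has operator norm at most $1$. It has $d-1$ rows, so
\begin{equation}\label{HS}
\sum_{j=2}^n\|\Psi_{1j}\|^2\le d-1 .
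\end{equation}
We now test the eigenvalue equation against $\Omega$. By (\ref{local}) and (\ref{HS}),
$$
E_0=\langle\Omega,H\Theta\rangle=\sum_{j=2}^n\operatorname{Re}\,\langle a_1\otimes a_j,\,h_j(a_1\otimes a_j+\Psi_{1j})\rangle\ge-\frac32(d-1).
$$
Comparison with (\ref{E0up}) finishes the proof.
\end{proof}

The linear dependence on $d$ in (\ref{star}) is optimal. For the antisymmetric state with $n=d$, each term is at least $1/2$, because the nonzero singular values of an antisymmetric matrix come in pairs.

\begin{proposition}\label{prop:bose}
If $\rho$ is supported on the symmetric subspace of $(\C^D)^{\otimes n}$, then
$$G(\rho_{12})\le\frac{3(D-1)}{(n-1)^2}.$$
\end{proposition}

\begin{proof}
Let $h$ be associated with $\rho_{12}$ by Lemma \ref{lem:witness}. Both $\rho_{12}$ and $g$ are invariant under exchange of the two particles, so by averaging we may assume the same of $h$. Then $H=\binom n2^{-1}\sum_{i<j}h_{ij}$ preserves the symmetric subspace. Its lowest eigenvalue there satisfies $E_0\le-\frac12G(\rho_{12})$. Let $\Theta$ be a corresponding symmetric eigenvector.

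Following \cite{JWX26}, choose a unit vector $a$ maximizing $|\langle a^{\otimes n},\Theta\rangle|$, and rescale so that $\langle a^{\otimes n},\Theta\rangle=1$. Then (\ref{second}) holds with $a_i=a$ and $u_i=u\perp a$ for all $i$. Hence the partial inner product of $\Theta$ with $a^{\otimes(n-2)}$ is $a\otimes a+\Psi$, where $\Psi\in a^\perp\otimes a^\perp$ is symmetric and
$$n(n-1)\,|\langle u\otimes u,\Psi\rangle|\le n\|u\|^2.$$
By polarization, $|\langle u\otimes u',\Psi\rangle|\le1/(n-1)$ for unit vectors $u,u'\perp a$. Thus $\|\Psi\|^2\le(D-1)/(n-1)^2$, and (\ref{local}) gives
$$E_0=\langle a\otimes a,\,h(a\otimes a+\Psi)\rangle\ge-\frac32\,\frac{D-1}{(n-1)^2}.\qedhere$$
\end{proof}

\noindent{\bf Proof of the upper bound in (\ref{main}).}
By Proposition \ref{prop:star}, some $j$ satisfies $G(\rho_{1j})\le3(d-1)/(n-1)\le3d/n\le d$. Lemma \ref{lem:entropy} then gives
$$E_F(\rho_{1j})\le f_d(3d/n)=\frac{3d}{n}\log\frac{en}{3}\le\frac{3d}{n}\log n.\eqno\Box$$

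\noindent{\bf Proof of the upper bound in (\ref{sym}).}
Let $\rho$ be permutation invariant. Its purification $(\sqrt\rho\otimes I)\bigl(\sum_k\ket{k}\otimes\ket{k}\bigr)^{\otimes n}$ is a symmetric vector in $(\C^{d^2})^{\otimes n}$. Local partial traces do not increase $E_F$ \cite{BDSW96}. Hence Proposition \ref{prop:bose} and Lemma \ref{lem:entropy}, with $D=d^2$, give
$$E_F(\rho_{12})\le f_{d^2}\Bigl(\frac{3d^2}{(n-1)^2}\Bigr)=\frac{3d^2}{(n-1)^2}\log\frac{e(n-1)^2}{3}\le\frac{6d^2}{(n-1)^2}\log n.\eqno\Box$$

\section{Construction of nearly optimal states}\label{sec:lower}

Our lower bounds use the following standard facts, whose short proofs are given in the Appendix.

\begin{lemma}\label{lem:tools}
\begin{itemize}
\item[(a)] Let $\sigma$ be a bipartite state, and let $P$, $Q$ be orthogonal projections on the two factors. If $(P\otimes Q)\sigma(P\otimes Q)=p\,\sigma'$ with $\sigma'$ a state, then $E_F(\sigma)\ge p\,E_F(\sigma')$.
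\item[(b)] Every state supported on the antisymmetric subspace of $\C^k\otimes\C^k$ has $E_F\ge1$.
\item[(c)] Let $\tau\ne0$ be a positive semidefinite operator on $\C^2\otimes\C^2$, and let
$$c(\tau):=2\max\bigl\{0,\ |\tau_{00,11}|-\sqrt{\tau_{01,01}\tau_{10,10}},\ |\tau_{01,10}|-\sqrt{\tau_{00,00}\tau_{11,11}}\bigr\}.$$
Then $(\tr\tau)\,E_F(\tau/\tr\tau)\ge c(\tau)^2/\tr\tau$.
\end{itemize}
\end{lemma}

We write $A_k$ for the totally antisymmetric unit vector in $(\C^k)^{\otimes k}$. All its two-body marginals are supported on the antisymmetric subspace.
\\[2mm]
{\bf Proof of the lower bound in (\ref{sym}).}
Choose $d-1$ of the $n$ particles uniformly at random. Prepare them in the state $A_{d-1}$ on the levels $\ket1,\dots,\ket{d-1}$, and put the others in the state $\ket0$. The resulting mixture is permutation invariant. Projecting two given particles onto $\ket0^\perp$ succeeds with probability $(d-1)(d-2)/(n(n-1))$ and leaves an antisymmetric state. Apply Lemma \ref{lem:tools} (a) and (b). This completes the proof of Theorem \ref{thm:sym}. \hfill$\Box$
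\\[2mm]
In this state only one block of particles is entangled at a time. To do better we need many blocks at once.

\subsection{Partitions of the complete graph into induced matchings}

\begin{definition}[Induced matching]
A set $M$ of pairwise disjoint edges of a graph is an {\it induced matching} if every edge of the graph whose two endpoints are both covered by $M$ belongs to $M$.
\end{definition}

The next lemma is a version of the geometric construction in \cite{AMS13}. We include a proof because we need explicit bounds when the number of colours grows. It rests on the parallelogram identity in Euclidean space, in the form
\begin{equation}\label{para}
4|x+x'-z|^2=2|2x-z|^2+2|2x'-z|^2-4|x-x'|^2 .
\end{equation}

\begin{lemma}\label{lem:RS}
Let $q\ge2$ and $m\ge1$ be integers. The edges of the complete graph on $q^m$ vertices can be coloured with $q^2$ colours, and partitioned into at most $10^mq^{m+2}$ monochromatic matchings, so that each matching is induced in the graph formed by the edges of its colour.
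\end{lemma}

\begin{proof}
Take the vertex set $X=\{0,\dots,q-1\}^m$, and give the edge $\{x,y\}$ the colour
$$\bigl\lfloor|x-y|^2/m\bigr\rfloor\in\{0,\dots,(q-1)^2\}.$$
For a colour $\ell$ and $z\in\{0,\dots,2q-2\}^m$, let $M_{z,\ell}$ consist of the edges $\{x,y\}$ of colour $\ell$ with $x+y=z$. These sets are matchings, they partition the edges, and there are at most $q^2(2q)^m$ of them.

Say that two distinct edges $e,e'\in M_{z,\ell}$ {\it conflict} if some $x\in e$ and $x'\in e'$ are joined by an edge of colour $\ell$. In that case $|2x-z|^2$ and $|2x'-z|^2$, which are the squared lengths of $e$ and $e'$, are less than $(\ell+1)m$, while $|x-x'|^2\ge\ell m$. By (\ref{para}),
$$|x'-(z-x)|^2<m .$$
So an endpoint of $e'$ lies at distance less than $\sqrt m$ from an endpoint of $e$. Both edges are invariant under the reflection $x\mapsto z-x$, so we may prescribe which endpoint of $e$ this is. The number of $w\in\Z^m$ with $|w|^2<m$ is at most
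$$\sum_{w\in\Z^m}2^{m-|w|^2}=\Bigl(2\sum_{k\in\Z}2^{-k^2}\Bigr)^m\le5^m,$$
and $w=0$ corresponds to $e$ itself. Thus $e$ conflicts with fewer than $5^m$ edges. A greedy assignment splits $M_{z,\ell}$ into at most $5^m$ classes without conflicts, and each class is an induced matching in colour $\ell$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}

\begin{proposition}\label{prop:state}
Let $q\ge2$, $m\ge1$ and $b\ge1$ be integers. Then
$$\Emax\bigl(b\,q^m,\ 1+2bq^2\bigr)\ge10^{-m}q^{-m-2}.$$
\end{proposition}

\begin{proof}
Let $M_1,\dots,M_T$, with $T\le10^mq^{m+2}$, be the matchings of Lemma \ref{lem:RS}. Place $b$ particles at each vertex. The one-particle space is the orthogonal sum of an idle level $\ket0$ and of one space $V_\ell\cong\C^{2b}$ for each of the $q^2$ colours $\ell$.

To a matching $M$ of colour $\ell$ we associate a pure state $\Phi_M$ as follows. For each edge of $M$, the $2b$ particles at its endpoints are in the state $A_{2b}\in V_\ell^{\otimes2b}$. All remaining particles are idle. Let
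$$\rho:=\frac1T\sum_{s=1}^T\proj{\Phi_{M_s}}.$$

Consider two particles at distinct vertices $x,y$, and let $\ell$ be the colour of $\{x,y\}$. Project both particles onto $V_\ell$. This annihilates $\Phi_M$ unless $M$ has colour $\ell$ and covers both $x$ and $y$. Since $M$ is induced, that happens precisely when $\{x,y\}\in M$. So the projection succeeds with probability $1/T$, and leaves a two-body marginal of $A_{2b}$.

For two particles at the same vertex $x$, let $\ell$ be the colour of any edge at $x$. The projection of both onto $V_\ell$ succeeds with probability at least $1/T$, and again leaves a two-body marginal of $A_{2b}$. In both cases Lemma \ref{lem:tools} (a) and (b) give $E_F\ge1/T$.
\end{proof}

It remains to choose the parameters. For $3\le d\le8$, the left hand side of (\ref{main}) is at most $2^{-24}(d/n)^2$, and the claim follows from (\ref{sym}). So let $9\le d\le n$, and put $R=n/d$. For any integer $q\ge2$ with $1+2q^2\le d$, let
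$$b=\Bigl\lfloor\frac{d-1}{2q^2}\Bigr\rfloor\ge1,\qquad m=\Bigl\lceil\frac{\log(4q^2R)}{\log q}\Bigr\rceil .$$
Then $1+2bq^2\le d\le4bq^2$, and so $bq^m\ge4bq^2R\ge n$. Moreover $q^m\le4q^3R$ and $m\le5+\log R/\log q$. Proposition \ref{prop:state} and monotonicity give
\begin{equation}\label{param}
\frac1{\Emax(n,d)}\le10^mq^{m+2}\le2^{19}\,q^5\,R^{1+4/\log q}.
\end{equation}
We take $q=\min\{q_1,q_2\}$, where
$$q_1=\Bigl\lfloor\sqrt{(d-1)/2}\Bigr\rfloor\ge2,\qquad q_2=\Bigl\lfloor2^{1+\sqrt{\log R}}\Bigr\rfloor\ge2 .$$
We have $d\le2(q_1+1)^2\le q_1^5$ and $\log q_2\ge\sqrt{\log R}$. Therefore
$$q^5\le2^{5+5\sqrt{\log R}},\qquad R^{4/\log q}\le2^{4\sqrt{\log R}}\,R^{20/\log d}.$$
Inserting these bounds into (\ref{param}) completes the proof of Theorem \ref{thm:main}. \hfill$\Box$

\begin{remark}
\begin{itemize}
\item[(a)] With $b=1$ the state $A_{2b}$ is a singlet. Hence for every $\varepsilon>0$ there are a dimension $d$ and a constant $c>0$ with the following property. For all $n$ there is a single state of $n$ qudits from which any two parties obtain an exact singlet, by one local projection each, with probability at least $c\,n^{-1-\varepsilon}$.
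\item[(b)] Theorems \ref{thm:main} and \ref{thm:sym} also hold for the entanglement cost $E_C(\sigma)=\lim_k E_F(\sigma^{\otimes k})/k$, if the lower bounds are multiplied by $\log(4/3)$. Indeed $E_C\le E_F$, while the two-body marginal $\alpha$ of an antisymmetric state $A_r$ satisfies $E_F(\alpha^{\otimes k})\ge k\log(4/3)$ for all $k$ \cite{CSW12}. One applies the local measurements above to each copy.
\item[(c)] The number of matchings in Lemma \ref{lem:RS} cannot be made linear in the number $N$ of vertices with a bounded number of colours. By the theorem of Ruzsa and Szemer\'edi \cite{RS78}, a graph which is a union of $O(N)$ induced matchings has $o(N^2)$ edges. So some loss in (\ref{main}) is inherent in this type of construction.
\end{itemize}
\end{remark}

\subsection{Proof of Theorem \ref{thm:dist}}

The squashed entanglement $E_{sq}$ satisfies $E_D\le E_{sq}$, and is at most the logarithm of either local dimension \cite{CW04}. It also satisfies $E_{sq}(A{:}B)+E_{sq}(A{:}C)\le E_{sq}(A{:}BC)$ \cite{KW04}. Hence $D_{\max}(n,d)\le(\log d)/(n-1)$.

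To match the constant, almost no particle may be idle. We therefore record exact distances in the labels, as in the communication protocols based on Behrend's construction \cite{CFL83,AS20}. Put
$$m=\bigl\lceil\sqrt{\log n}\,\bigr\rceil,\qquad q=\bigl\lceil n^{1/m}\bigr\rceil,\qquad N=q^m,\qquad L=2^mmq^2,\qquad k=\lfloor d/L\rfloor .$$
Then $n\le N\le n(1+n^{-1/m})^m=(1+o(1))n$. Also $\log L=O(\sqrt{\log n})$, so that $\log k=(1-o(1))\log d$.

Index $N$ particles by $X=\{0,\dots,q-1\}^m$, and choose $z\in X$ uniformly at random. For each $x\in X$ there are unique $y\in X$ and $c\in\{0,1\}^m$ with $x+y=z+qc$. Call $y$ the partner of $x$, and give $x$ the classical label $(c,|x-y|^2)$. Partnership is symmetric, partners have equal labels, and there are at most $L$ labels. Each particle holds its label and a register $\C^k$. Distinct partners share a maximally entangled state of their registers. A particle which is its own partner holds a fixed vector. This defines a state of local dimension at most $Lk\le d$.

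Two particles $x\ne x'$ read their labels, and accept if both equal $(c,|x-x'|^2)$ for the same $c$. If they are partners, they accept. Conversely, suppose that they accept, and put $w=z+qc$. Then
$$|2x-w|^2=|2x'-w|^2=|x-x'|^2,$$
so $x+x'=w$ by (\ref{para}), and they are partners. They therefore accept with probability exactly $1/N$, and then hold $\log k$ ebits. After discarding $N-n$ particles we get
$$D_{\max}(n,d)\ge\frac{\log k}{N}=(1-o(1))\frac{\log d}{n}.\eqno\Box$$

\section{Symmetry breaking for qutrits}\label{sec:qutrit}

A qutrit has room for an idle level and for only one colour. The complete graph has no induced matching with more than one edge, so the method of Section \ref{sec:lower} cannot serve all pairs. We use it for most pairs, and entangle the remaining ones by a weak coherence between $\ket{00}$ and $\ket{11}$. The point is to choose the weights so that neither mechanism spoils the other.

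Let $r\ge3$ be an integer, and put
$$Q=3^8,\qquad X=\{1,\dots,Q\}^{8r},\qquad n=|X|=Q^{8r}.$$
Call two distinct words in $X$ {\it close} if they agree in at least $r$ coordinates, and {\it far} otherwise. We will use the standard estimate
\begin{equation}\label{binom}
\sum_{i=0}^r\binom{8r}{i}\le\Bigl(\frac{8^8}{7^7}\Bigr)^r\le21^r .
\end{equation}
The following lemma adapts the coordinate-exchange construction of \cite{BLM93,AMS13}.

\begin{lemma}\label{lem:far}
The graph of far pairs can be partitioned into at most $n^2/6^r$ induced matchings.
\end{lemma}

\begin{proof}
Group the far pairs $\{x,y\}$ according to the box $\prod_i\{x_i,y_i\}$ which they span. Such a box is a discrete cube of some dimension $\delta>7r$. The pairs spanning it are its $2^{\delta-1}\ge128^r$ antipodal pairs. These are all far, and form a matching. In particular there are at most $n^2/128^r$ boxes.

Suppose that two distinct antipodal pairs $e,e'$ of the same box are joined by a far pair $\{x,x'\}$, with $x\in e$ and $x'\in e'$. Then $x'$ agrees with $x$ in fewer than $r$ coordinates, so it differs from the antipode of $x$ in fewer than $r$ coordinates. By antipodal symmetry, $e'$ has an endpoint within Hamming distance $r-1$ of any prescribed endpoint of $e$. By (\ref{binom}), for given $e$ there are fewer than $21^r$ such $e'$. A greedy assignment splits the antipodal pairs of each box into at most $21^r$ induced matchings. Finally, $21/128\le1/6$.
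\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:qutrit}.}
Index $n$ qutrits, with levels $\ket0,\ket1,\ket2$, by $X$. Set
$$\lambda=\frac{6^r}{n},\qquad w=\frac{\lambda}{8n},\qquad s=\frac{n}{Q^r},\qquad\theta=\Bigl(\frac{126}{Q}\Bigr)^r,\qquad J=\binom{8r}{r}\le21^r .$$
Since $126^4\le6Q^2$ and $r\ge3$,
\begin{equation}\label{theta}
\frac{\theta^2}{s}=\frac1n\Bigl(\frac{126^2}{Q}\Bigr)^r\le\frac{6^{r/2}}{n}\le\frac\lambda8 .
\end{equation}
Let $\rho$ be the mixture of the following pure states.
\begin{itemize}
\item[(i)] For each matching in Lemma \ref{lem:far}, with weight $w$: every matched pair is in the singlet state $\chi=(\ket{12}-\ket{21})/\sqrt2$, and all other qutrits are in the state $\ket0$. The total weight is at most $1/8$.
\item[(ii)] For each set $I$ of $r$ coordinates, with weight $1/(2J)$: partition $X$ into classes of size $s$ according to the entries in $I$, and prepare each class independently in the state
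$$\sqrt{1-\theta^2}\,\ket{0\cdots0}+\theta\binom s2^{-1/2}\sum_{\{x,y\}}\ket{1_x1_y}.$$
The sum runs over the pairs in the class, and $\ket{1_x1_y}$ has level $1$ at $x$ and $y$ and level $0$ elsewhere. The total weight is $1/2$.
\item[(iii)] With the remaining weight, the state $\ket{0\cdots0}$.
\end{itemize}
In each state of type (ii), a given qutrit is at level $1$ with probability $2\theta^2/s$, and its one-body marginal is diagonal.

{\it Far pairs.} Project both qutrits onto the span of $\ket1$ and $\ket2$. As the matchings are induced, exactly one state of type (i) survives, and it contributes $w\proj\chi$. In a state of type (ii) the two qutrits lie in different classes, so they are independent. The projected marginal is therefore
$$\tau=w\proj\chi+w'\proj{11},\qquad w'=\frac12\Bigl(\frac{2\theta^2}{s}\Bigr)^2\le\frac{2\cdot6^r}{n^2}=16w,$$
where we used (\ref{theta}). The entry of $\tau$ between $\ket{12}$ and $\ket{21}$ has modulus $w/2$, and its diagonal entry at $\ket{22}$ vanishes. Hence $c(\tau)=w$, and Lemma \ref{lem:tools} (a) and (c) give
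$$E_F(\rho_{xy})\ge\frac{w^2}{w+w'}\ge\frac w{17}.$$

{\it Close pairs.} Project both qutrits onto the span of $\ket0$ and $\ket1$, and call the result $\tau$. Only the states of type (ii) in which the two qutrits share a class contribute to $\tau_{00,11}$. Their contributions are positive, and there is at least one. Since $\theta^2\le1/2$,
$$\tau_{00,11}\ge\frac{\theta\sqrt{1-\theta^2}}{2J}\binom s2^{-1/2}\ge\frac{\theta}{2Js}\ge\frac\lambda2 .$$
A given qutrit is covered by fewer than $n$ of the matchings. So in the state $\rho$ it is at level $1$ with probability at most $nw+\theta^2/s\le\lambda/4$. This bounds both $\tau_{01,01}$ and $\tau_{10,10}$. Hence $c(\tau)\ge\lambda/2$, and as $\tr\tau\le1$,
$$E_F(\rho_{xy})\ge\lambda^2/4\ge w .$$

We have shown that $\Emax(n,3)\ge6^r/(136\,n^2)$. Since $6^5\ge Q$, we have $6^r\ge n^{1/40}$. This proves the claimed bound for $n=Q^{8r}$. For general $n$, take the least $r\ge3$ with $Q^{8r}\ge n$ and discard the extra qutrits, which only changes the constant. The last assertion of the theorem follows from $\Emax(n,d)\ge\Emax(n,3)$ and Theorem \ref{thm:sym}. \hfill$\Box$

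\section{Appendix}

For completeness we verify the facts used in Sections \ref{sec:lower} and \ref{sec:qutrit}. Part (a) is a special case of the monotonicity of $E_F$ \cite{BDSW96}, part (b) is the observation behind $\Emax(n,n)\ge1$ \cite{DW01}, and part (c) is a familiar bound in terms of the concurrence \cite{Wo98}.
\\[2mm]
{\bf Proof of Lemma \ref{lem:tools}.}
(a) Let $\psi$ be a unit vector. Measure $\{P,I-P\}$ on the first factor. The marginal of the second factor is the average of its conditional marginals, so by concavity of the entropy the average of $S$ does not increase. The same holds for a subsequent measurement of $\{Q,I-Q\}$ on the second factor. Keeping only one of the four outcomes, we get
$$S(\psi)\ge\|\psi'\|^2\,S(\psi'/\|\psi'\|),\qquad\psi'=(P\otimes Q)\psi,$$
where the right hand side is read as zero if $\psi'=0$. Now sum over any decomposition of $\sigma$.

(b) Every vector in a decomposition of such a state has an antisymmetric coefficient matrix. Its nonzero singular values come in pairs. So all eigenvalues of its marginal are at most $1/2$, and the entropy is at least $1$.

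(c) Let $\tau=\sum_a\proj{\varphi^a}$ with $\varphi^a\ne0$, and regard each $\varphi^a$ as a $2\times2$ matrix. The binary entropy of $t$ is at least $4t(1-t)$. Therefore
$$
\sum_a\|\varphi^a\|^2S\Bigl(\frac{\varphi^a}{\|\varphi^a\|}\Bigr)\ge\sum_a\frac{4|\det\varphi^a|^2}{\|\varphi^a\|^2}\ge\frac{\bigl(2\sum_a|\det\varphi^a|\bigr)^2}{\tr\tau},
$$
by the Cauchy--Schwarz inequality. Moreover,
$$
\sum_a|\det\varphi^a|\ge\sum_a|\varphi^a_{00}\varphi^a_{11}|-\sum_a|\varphi^a_{01}\varphi^a_{10}|\ge|\tau_{00,11}|-\sqrt{\tau_{01,01}\tau_{10,10}},
$$
and likewise with the two products exchanged. \hfill$\Box$

\section{Conclusions}

The entanglement that all pairs of a many-body system can share is governed by the ratio of the local dimension to the number of particles. Symmetric states reach only the square of this ratio. States whose pair marginals vary according to a suitable combinatorial pattern come within a factor $n^{o(1)}$ of the ratio itself, as soon as the dimension tends to infinity.

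These results determine exponents, not exact values. For a fixed $d\ge3$ they place the decay exponent of $\Emax(n,d)$ between $1$ and $\min\{2-\frac1{40},\,1+\frac{20}{\log d}\}$, and we do not know its value. They also do not decide whether the W state is exactly optimal for qubits, or how $\Emax(n,d)/\log d$ behaves as $d\to\infty$ with $n\ge4$ fixed.

\begin{thebibliography}{BDSW96}

\bibitem[ACG26]{ACG26} {\sc R. Allerstorfer, M. Christandl, D. Grinko, I. Nechita, M. Ozols, D. Rochette, P. Verduyn Lunel.} Monogamy of highly symmetric states. {\it Comm. Math. Phys.} {\bf 407}, 21 (2026).

\bibitem[AMS13]{AMS13} {\sc N. Alon, A. Moitra, B. Sudakov.} Nearly complete graphs decomposable into large induced matchings and their applications. {\it J. Eur. Math. Soc.} {\bf 15}, 1575--1596 (2013).

\bibitem[AS20]{AS20} {\sc N. Alon, A. Shraibman.} Number on the forehead protocols yielding dense Ruzsa--Szemer\'edi graphs and hypergraphs. {\it Acta Math. Hungar.} {\bf 161}, 488--506 (2020).

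\bibitem[Be46]{Be46} {\sc F. A. Behrend.} On sets of integers which contain no three terms in arithmetical progression. {\it Proc. Natl. Acad. Sci. USA} {\bf 32}, 331--332 (1946).

\bibitem[BDSW96]{BDSW96} {\sc C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, W. K. Wootters.} Mixed-state entanglement and quantum error correction. {\it Phys. Rev. A} {\bf 54}, 3824--3851 (1996).

\bibitem[BLM93]{BLM93} {\sc Y. Birk, N. Linial, R. Meshulam.} On the uniform-traffic capacity of single-hop interconnections employing shared directional multichannels. {\it IEEE Trans. Inform. Theory} {\bf 39}, 186--191 (1993).

\bibitem[CFL83]{CFL83} {\sc A. K. Chandra, M. L. Furst, R. J. Lipton.} Multi-party protocols. {\it Proc. 15th ACM Symposium on Theory of Computing}, 94--99 (1983).

\bibitem[CSW12]{CSW12} {\sc M. Christandl, N. Schuch, A. Winter.} Entanglement of the antisymmetric state. {\it Comm. Math. Phys.} {\bf 311}, 397--422 (2012).

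\bibitem[CW04]{CW04} {\sc M. Christandl, A. Winter.} ``Squashed entanglement'': an additive entanglement measure. {\it J. Math. Phys.} {\bf 45}, 829--840 (2004).

\bibitem[CKW00]{CKW00} {\sc V. Coffman, J. Kundu, W. K. Wootters.} Distributed entanglement. {\it Phys. Rev. A} {\bf 61}, 052306 (2000).

\bibitem[DW01]{DW01} {\sc K. A. Dennison, W. K. Wootters.} Entanglement sharing among quantum particles with more than two orthogonal states. {\it Phys. Rev. A} {\bf 65}, 010301(R) (2001).

\bibitem[Du01]{Du01} {\sc W. D\"ur.} Multipartite entanglement that is robust against disposal of particles. {\it Phys. Rev. A} {\bf 63}, 020303(R) (2001); arXiv:quant-ph/0006105.

\bibitem[DVC00]{DVC00} {\sc W. D\"ur, G. Vidal, J. I. Cirac.} Three qubits can be entangled in two inequivalent ways. {\it Phys. Rev. A} {\bf 62}, 062314 (2000).

\bibitem[HLW06]{HLW06} {\sc P. Hayden, D. W. Leung, A. Winter.} Aspects of generic entanglement. {\it Comm. Math. Phys.} {\bf 265}, 95--117 (2006).

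\bibitem[JWX26]{JWX26} {\sc F. G. Jeronimo, P. Wu, H. Xu.} Optimal quantum de Finetti theorems via argmax rounding. arXiv:2608.02590 (2026).

\bibitem[KBI00]{KBI00} {\sc M. Koashi, V. Bu\v zek, N. Imoto.} Entangled webs: tight bound for symmetric sharing of entanglement. {\it Phys. Rev. A} {\bf 62}, 050302(R) (2000).

\bibitem[KW04]{KW04} {\sc M. Koashi, A. Winter.} Monogamy of quantum entanglement and other correlations. {\it Phys. Rev. A} {\bf 69}, 022309 (2004).

\bibitem[LDH16]{LDH16} {\sc C. Lancien, S. Di Martino, M. Huber, M. Piani, G. Adesso, A. Winter.} Should entanglement measures be monogamous or faithful? {\it Phys. Rev. Lett.} {\bf 117}, 060501 (2016).

\bibitem[OV06]{OV06} {\sc T. J. Osborne, F. Verstraete.} General monogamy inequality for bipartite qubit entanglement. {\it Phys. Rev. Lett.} {\bf 96}, 220503 (2006).

\bibitem[PS70]{PS70} {\sc R. T. Powers, E. St\o rmer.} Free states of the canonical anticommutation relations. {\it Comm. Math. Phys.} {\bf 16}, 1--33 (1970).

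\bibitem[RS78]{RS78} {\sc I. Z. Ruzsa, E. Szemer\'edi.} Triple systems with no six points carrying three triangles. {\it Colloq. Math. Soc. J\'anos Bolyai} {\bf 18}, 939--945 (1978).

\bibitem[WG03]{WG03} {\sc T.-C. Wei, P. M. Goldbart.} Geometric measure of entanglement and applications to bipartite and multipartite quantum states. {\it Phys. Rev. A} {\bf 68}, 042307 (2003).

\bibitem[Wo98]{Wo98} {\sc W. K. Wootters.} Entanglement of formation of an arbitrary state of two qubits. {\it Phys. Rev. Lett.} {\bf 80}, 2245--2248 (1998).

\end{thebibliography}
\end{document}
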